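\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\Gamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\med}[1]{\langle #1\rangle}
\newcommand{\Med}[1]{\big\langle #1\big\rangle}
\newcommand{\bn}{\bar n}
\newcommand{\bm}{\bar m}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
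\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Self-organization in quasi-stationary Mean Field Games on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the myopic agents of a quasi-stationary Mean Field Game reach the Nash equilibrium of the ergodic game, on a network or on the torus. For local congestion costs, we prove exponential convergence from every positive initial density in two cases: the quadratic Hamiltonian with any increasing cost of subcritical growth, and the logarithmic cost with a general convex Hamiltonian. The logarithm is the only cost with the latter property. For every other smooth cost with positive derivative, we construct a mechanical Hamiltonian on a single edge for which the system has time-periodic solutions. We also show that global convergence fails for the quadratic Hamiltonian with a smooth, strictly monotone, nonlocal cost.
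\end{abstract}
\noindent
{\footnotesize\textbf{AMS Subject Classification:} 35Q89, 91A16, 35R02, 35B40, 35B32.}

\section{Introduction}
Mean Field Games (MFG), introduced in \cite{ll,hmc}, describe Nash equilibria in large populations whose members correctly predict the future of the whole population. This is a strong requirement for pedestrians or drivers, and Mouzouni \cite{mou} replaced it with a myopic rule. At each instant, every agent regards the current distribution as permanent and follows the optimal feedback of the corresponding ergodic control problem. On the torus $\T^d$, the rule leads to the quasi-stationary system
\begin{equation}\label{eq:torus}
\begin{cases}
-\Delta u+H(x,Du)+\rho(t)=F[m(t)],\\
\pd_t m-\Delta m-\dv\big(m\,\pd_pH(x,Du)\big)=0,\qquad m(0)=m_0 .
\end{cases}
\end{equation}
Camilli and Marchi \cite{cm} formulated this system on networks, with the vertex conditions of \cite{adlt1,adlt2}. They proved its well-posedness for regularizing costs $F$ through a continuous dependence estimate for the ergodic Hamilton-Jacobi (HJ) equation.

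The steady states of \eqref{eq:torus} are the solutions of the ergodic MFG system, and there is at most one when $F$ is strictly monotone. The basic question about the model is therefore whether it \emph{self-organizes}: do agents who forecast nothing still end up at the Nash equilibrium? To our knowledge, the only available answer is local. It is proved in \cite{mou} that convergence is exponential if $H$ is quadratic and $m_0$ is close to the equilibrium. A related adjustment process with finitely many states is studied in \cite{neu}. Global results exist for other dynamics, such as the forward-backward system \cite{cllp}, fictitious play in potential games \cite{ch}, and one-dimensional forward-forward models \cite{gns}. They do not apply to \eqref{eq:torus}, where the agents neither look ahead nor average over the past.

We address the global question on networks and on the torus. For local costs $F[m]=f(m)$ with $f'>0$, we prove that:
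\begin{description}
\item[(i)] if $H$ is the quadratic Hamiltonian and $f(s)=o(s^{2/d})$ at infinity, then the solution is global and converges exponentially for every positive initial density (Theorem~\ref{thm:quad}); on a network $d=1$, and the vertex weights must be reversible;
\item[(ii)] if $f=\kappa\log$, the same holds on every network, for all vertex weights and every convex Hamiltonian, and on $\T^d$ for convex Hamiltonians which are Lipschitz or of quadratic growth (Theorem~\ref{thm:log});
\item[(iii)] if $f$ is smooth and not of the form $\kappa\log+c$, then there is a Hamiltonian $\frac12a(x)|p|^2-V(x)$ for which the system has a nonconstant time-periodic solution, both on a single edge and on $\T^d$ (Theorem~\ref{thm:hopf}).
\end{description}
Thus myopic agents learn the equilibrium in every environment if and only if their aversion to crowding is logarithmic. Locality is also needed in (i). Theorem~\ref{thm:wave} gives a rotating wave for the quadratic Hamiltonian and a smooth, strictly monotone convolution cost, so the closeness assumption of \cite{mou} cannot be removed for monotone regularizing costs.

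The two convergence results have different causes. In (i), although the system is nonlocal, the equilibria of smaller total mass are lower barriers for it. We combine this fact with the Hopf-Cole transform and the comparison argument of Brezis and Oswald \cite{bo}. In (ii), the ergodic constant $\rho(t)$ is itself a Lyapunov function. Its distance from the limit lies between two relative entropies, much as in the analysis of the Arimoto-Blahut algorithm \cite{ari,bla}. Other special features of the logarithmic cost are used in \cite{gue,gns}. In (iii), we build coefficients which shift the phase of a perturbation by $\pi$, and then apply the Hopf bifurcation theorem of Crandall and Rabinowitz \cite{cr}.

Section~\ref{sec:not} introduces the system and a notation common to networks and tori. Section~\ref{sec:erg} treats continuous dependence and well-posedness with a local cost. Sections~\ref{sec:quad} and \ref{sec:log} contain the convergence theorems, and Section~\ref{sec:per} the periodic solutions. The proofs of some auxiliary results are collected in the Appendix.

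\section{The system on the network $\G$: notations and definitions}\label{sec:not}
Let $\G$ be a connected network with finitely many edges $\G_\alpha$, identified with intervals $[0,\ell_\alpha]$, and vertices $\nu_i$. The edges adjacent to $\nu_i$ are indexed by $\cA_i$. We write $\pd$ for the derivative along an edge and $\pd_\alpha=\epsilon_{i\alpha}\pd$, with $\epsilon_{i\alpha}=\pm1$, for the outward derivative at $\nu_i$. Given positive constants $\mu_\alpha$ and $\gamma_{i\alpha}$, the system of \cite{cm} with a local cost is
\begin{equation}\label{eq:net}
\begin{cases}
-\mu_\alpha\pd^2u+H(x,\pd u)+\rho(t)=f(m)&\text{in }\G_\alpha,\\
\pd_tm-\mu_\alpha\pd^2m-\pd\big(m\,\pd_pH(x,\pd u)\big)=0&\text{in }\G_\alpha,\\
\sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha\pd_\alpha u=0,\quad
\sum_{\alpha\in\cA_i}\big(\mu_\alpha\pd_\alpha m+\epsilon_{i\alpha}m\,\pd_pH\big)\big|_{\G_\alpha}=0&\text{at }\nu_i,\\
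u|_{\G_\alpha}\text{ and }m|_{\G_\alpha}/\gamma_{i\alpha}\text{ do not depend on }\alpha\in\cA_i&\text{at }\nu_i .
\end{cases}
\end{equation}
Throughout, $X$ is either $\G$, in which case we set $d=1$, or $\T^d$, in which case the system is \eqref{eq:torus} with $F[m]=f(m)$. The standing assumptions are the following.
\begin{itemize}
\item[(H1)] $H$ is convex in $p$, and $H,\pd_pH,\pd_p^2H$ are continuous on each $\G_\alpha\times\R$, respectively on $\T^d\times\R^d$.
\item[(H2)] If $X=\T^d$, there is $K\ge1$ such that either $|\pd_pH|\le K$ or $K^{-1}|p|^2-K\le H\le K(1+|p|^2)$. No growth condition is imposed on $\G$.
\item[(F)] $f\in C^1(0,\infty)$ and $f'>0$.
\end{itemize}
The weights are called \emph{reversible} if $\gamma_{i\alpha}=c_i\gamma_\alpha$ for some positive numbers $c_i,\gamma_\alpha$. This always holds on a tree.

To treat both geometries at once, we use a weight as in \cite{adlt2}. Fix a positive function $\varphi$, affine on each edge, such that $\int_\G\varphi\,dx=1$ and $\varphi|_{\G_\alpha}(\nu_i)/\gamma_{i\alpha}$ does not depend on $\alpha\in\cA_i$. For reversible weights, we take $\varphi$ constant on each edge. Set
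\[
\med v=\int_\G v\varphi\,dx,\qquad D=\sqrt{\mu_\alpha}\,\pd,\qquad n=\frac m\varphi,\qquad
\cH(x,p)=H\Big(x,\frac p{\sqrt{\mu_\alpha}}\Big)+\sqrt{\mu_\alpha}\,\frac{\pd\varphi}\varphi\,p .
\]
On $\T^d$, set $\varphi=1$, $n=m$ and $\cH=H$. All $L^p$ norms refer to the probability measure $\varphi\,dx$, and functions in $H^1(\G)$ are continuous at the vertices. We define $\dv$ by $\med{\psi\dv w}=-\med{w\cdot D\psi}$ for $\psi\in H^1(X)$, and we put $\Delta=\dv D$. On an edge $\Delta u=\varphi^{-1}\pd(\mu_\alpha\varphi\,\pd u)$, and the domain of $\Delta$ contains the Kirchhoff condition of \eqref{eq:net}. Both systems then become
\begin{equation}\label{eq:sys}
\begin{cases}
-\Delta u+\cH(x,Du)+\rho(t)=f(\varphi n),\qquad\med u=0,\\
\pd_tn=\dv(Dn+nb),\qquad b=\pd_p\cH(x,Du).
\end{cases}
\end{equation}
Let $q=1$ on $\G$ and $q=2d$ on $\T^d$. We denote by $\cW$ the space of $W^{2,q}$ functions with zero mean which, on $\G$, are continuous and satisfy the Kirchhoff condition. The norm of $\cW$ controls $\|v\|_{C^1}:=\|v\|_\infty+\|Dv\|_\infty$.

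\begin{definition}\label{def:sol}
A density $m_0=\varphi n_0$ is \emph{admissible} if $n_0\in C(X)$, $n_0>0$ and $\med{n_0}=1$. A \emph{solution} on $[0,T)$ is a triple $(u,\rho,n)$ such that:
\begin{itemize}
\item $n\in C([0,T);C(X))\cap L^2_{loc}([0,T);H^1(X))$, $n>0$ and $\med{n}=1$;
\item the second equation of \eqref{eq:sys} holds in $L^2_{loc}([0,T);H^1(X)')$;
\item $(u(t),\rho(t))\in\cW\times\R$ solves the first equation for every $t$.
\end{itemize}
An \emph{equilibrium} is a solution independent of $t$. The system \emph{self-organizes} if it has a unique equilibrium $(u^*,\rho^*,n^*)$ and there is $\omega>0$ such that, for every admissible $m_0$, the solution is global and
\begin{equation}\label{eq:exp}
\|n(t)-n^*\|_\infty+\|u(t)-u^*\|_{C^1}+|\rho(t)-\rho^*|\le C(m_0)\,e^{-\omega t}.
\end{equation}
\end{definition}

It suffices to obtain \eqref{eq:exp} with $\omega$ depending on $n_0$ only through bounds for $n_0$ and $1/n_0$. Indeed, the solution can then be restarted at a time when $n^*/2\le n\le2n^*$.

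We will often use the chain rule for weak solutions: if $\Phi\in C^2(0,\infty)$ and $\psi\in H^1(X)\cap C(X)$, then
\begin{equation}\label{eq:chain}
\frac d{dt}\med{\psi\,\Phi(n)}=-\Med{(Dn+nb)\cdot D(\psi\,\Phi'(n))}.
\end{equation}
The next two lemmas collect standard linear facts; see the Appendix.

\begin{lemma}\label{lem:lin}
Let $\|b\|_\infty\le B$.
\begin{itemize}
\item[(i)] For every $g\in L^q$ there is a unique $(w,\sigma)\in\cW\times\R$ such that $-\Delta w+b\cdot Dw+\sigma=g$. It satisfies $\|w\|_\cW+|\sigma|\le C_B\|g\|_q$.
\item[(ii)] There is a unique $\cN=\cN[b]\in W^{1,2d}(X)\subset C(X)$ such that $\dv(D\cN+\cN b)=0$ and $\med\cN=1$. It is positive, it satisfies $\|\cN\|_{W^{1,2d}}\le C_B$, and it depends continuously on $b\in L^\infty$. In (i) we have $\sigma=\med{g\cN}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:heat}
The semigroup $P_t=e^{t\Delta}$ is Markovian and strongly continuous on $C(X)$.
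\begin{itemize}
\item[(i)] For $0<t\le1$ we have $\|P_tv\|_\infty\le Ct^{-d/2}\|v\|_1$ and $\|P_t\dv w\|_\infty\le Ct^{-3/4}\|w\|_{2d}$. There is $t_*>0$ such that $P_{t_*}v\ge\frac12\med v$ for all $v\ge0$.
\item[(ii)] Let $z\in C([t_0,t];C(X))\cap L^2(t_0,t;H^1(X))$ satisfy $\pd_tz\ge\Delta z+h+\dv w$ in the weak sense, with $h,w$ bounded. Then
\[
z(t)\ge P_{t-t_0}z(t_0)+\int_{t_0}^tP_{t-s}\big(h(s)+\dv w(s)\big)\,ds .
\]
\end{itemize}
\end{lemma}

By the \emph{quadratic case} we mean the following assumption.
\begin{itemize}
\item[(Q)] On $\T^d$, $H=\frac12|p|^2-V(x)$. On $\G$, the weights are reversible and $H=\frac12\mu_\alpha p^2-V(x)$ on $\G_\alpha$.
\end{itemize}
Then $\cH=\frac12|p|^2-V$. A constant factor in front of the quadratic term can be removed by multiplying $u,\rho,V,f$ by that constant.

\section{Continuous dependence and well-posedness}\label{sec:erg}
For $g\in L^\infty(X)$, consider the ergodic HJ equation
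\begin{equation}\label{eq:erg}
-\Delta u+\cH(x,Du)+\rho=g,\qquad(u,\rho)\in\cW\times\R .
\end{equation}
For $g^0:=\cH(\cdot,0)$ it has the solution $(0,0)$. The following result, proved in the Appendix, plays the role of the continuous dependence estimate of \cite{cm}. Since our cost is local, we need it in an integral norm.

\begin{proposition}\label{prop:erg}
Problem \eqref{eq:erg} has a unique solution $(u[g],\rho[g])$. Set $b[g]=\pd_p\cH(\cdot,Du[g])$ and $\bn[g]=\cN[b[g]]$.
\begin{itemize}
\item[(i)] We have $|\rho[g]|\le\|g-g^0\|_\infty$ and, for all $g,g'\in L^\infty$,
\begin{equation}\label{eq:conc}
\rho[g']-\rho[g]\le\Med{(g'-g)\,\bn[g]}.
\end{equation}
\item[(ii)] If $\|g\|_q\le R$ and $\rho[g]\ge-R$, then $\|u[g]\|_{C^1}+|\rho[g]|\le C_R$. If $g'$ satisfies the same two bounds, then
\[
\|u[g]-u[g']\|_{C^1}+\|b[g]-b[g']\|_\infty+|\rho[g]-\rho[g']|\le C_R\|g-g'\|_q .
\]
\item[(iii)] Under (Q), $\|Du[g]\|_\infty\le C(1+\|g\|_\infty^{1/2})$.
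\end{itemize}
\end{proposition}

Along a solution we write $g(t)=f(\varphi n(t))$ and $\bn(t)=\bn[g(t)]$. Thus $\bn(t)$ is the density that the population would reach if it kept its current feedback forever. Equilibria are the fixed points $n=\bn[f(\varphi n)]$. There is at most one: for two of them, adding the two inequalities \eqref{eq:conc} gives $\med{(f(\varphi n)-f(\varphi n'))(n-n')}\le0$, and hence $n=n'$.

\begin{proposition}\label{prop:wp}
For every admissible $m_0$ there is a unique maximal solution, defined on an interval $[0,T)$.
\begin{itemize}
\item[(i)] If $n$ and $1/n$ are bounded on $[0,T)\times X$, then $T=\infty$.
\item[(ii)] If $|b|\le B$ on $[0,t]\times X$, with $B\ge1$, then $n\le2\max n_0+CB^d$ on $[0,t]\times X$.
\item[(iii)] Suppose that $n$ and $1/n$ are bounded, that $n^*$ is an equilibrium, and that $\|n(t)-n^*\|_1\le Ce^{-\omega't}$. Then \eqref{eq:exp} holds with $\omega=\omega'/(2d)$.
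\end{itemize}
\end{proposition}

\begin{proof}
The second equation of \eqref{eq:sys} is equivalent to
\begin{equation}\label{eq:duh}
n(t)=P_tn_0+\int_0^tP_{t-s}\dv\big(n\,b[f(\varphi n)]\big)(s)\,ds .
\end{equation}
By Proposition~\ref{prop:erg}, the map $n\mapsto n\,b[f(\varphi n)]$ is bounded and Lipschitz from $\{R^{-1}\le n\le R\}\subset C(X)$ to $L^\infty$. By Lemma~\ref{lem:heat}(i), the right-hand side of \eqref{eq:duh} is therefore a contraction on a ball of $C([0,\tau];C(X))$ centered at $P_tn_0$. The time $\tau$ depends only on bounds for $n_0$ and $1/n_0$. This gives existence, uniqueness and (i).

For (ii), let $S$ be the maximum of $n$ on $[0,t]\times X$, and let $\tau=B^{-2}$. Since $\med n=1$, we have $\|nb\|_{2d}\le BS^{1-1/(2d)}$. For each $t'\le t$, apply Duhamel's formula on $[(t'-\tau)_+,t']$. This yields
\[
S\le\max n_0+CB^d+CB^{1/2}S^{1-1/(2d)},
\]
and Young's inequality gives (ii).

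For (iii), let $z=n-n^*$ and let $b^*$ be the drift of the equilibrium. Interpolation gives $\|z(t)\|_{2d}\le Ce^{-\omega t}$. By Proposition~\ref{prop:erg}(ii), the same decay holds for $u-u^*$, $\rho-\rho^*$ and $b-b^*$. Finally, $\pd_tz=\Delta z+\dv(zb+n^*(b-b^*))$, so Duhamel's formula on $[t-1,t]$ gives $\|z(t)\|_\infty\le Ce^{-\omega t}$.
\end{proof}

\section{The quadratic Hamiltonian}\label{sec:quad}
In this section we assume (Q). By the Hopf-Cole transform $w=e^{-u/2}$, equation \eqref{eq:erg} is equivalent to
\begin{equation}\label{eq:hc}
-2\Delta w+(V+g)w=\rho\,w,\qquad w>0,
\end{equation}
and $\bn[g]=w^2/\med{w^2}$. Let $\rho_0=\rho[0]$ and $w_0=e^{-u[0]/2}$. We first construct the equilibria of arbitrary total mass.

\begin{lemma}\label{lem:family}
For each $r>0$ there is a unique positive $s_r\in H^1(X)\cap C(X)$ such that
\begin{equation}\label{eq:sr}
-2\Delta s_r+\big(V+f(\varphi s_r^2)\big)s_r=\big(\rho_0+f(r)\big)s_r .
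\end{equation}
It satisfies $C^{-1}r\le s_r^2\le Cr$. The map $r\mapsto s_r\in C(X)$ is nondecreasing and locally Lipschitz. There is a unique $r^*$ with $\med{s_{r^*}^2}=1$, and $n^*=s_{r^*}^2$ is the equilibrium.
\end{lemma}

\begin{proof}
Let $v$ be a positive subsolution and $w$ a positive supersolution of \eqref{eq:sr}. As in \cite{bo}, test their inequalities with $(v^2-w^2)_+/v$ and $(v^2-w^2)_+/w$, and subtract. We obtain
\[
2\Med{\mathbf 1_{\{v>w\}}(v^2+w^2)|D\log(v/w)|^2}+\Med{\big(f(\varphi v^2)-f(\varphi w^2)\big)(v^2-w^2)_+}\le0 .
\]
Hence $v\le w$. This proves uniqueness and monotonicity in $r$.

For a constant $\sigma>0$, the function $\sigma w_0$ is a subsolution if $\varphi\sigma^2w_0^2\le r$ everywhere, and a supersolution if $\varphi\sigma^2w_0^2\ge r$ everywhere. Monotone iteration gives $s_r$ and its bounds.

Let $r<r'$ be close to each other, in a compact subset of $(0,\infty)$. Since $f'$ is locally bounded above and away from zero, $(1+C(r'-r))s_r$ is a supersolution for the parameter $r'$ when $C$ is large. This gives the Lipschitz bound. Different parameters give different solutions, so $\med{s_r^2}$ increases strictly and continuously from $0$ to $\infty$. The last claim follows from \eqref{eq:hc}.
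\end{proof}

Note that, by \eqref{eq:hc},
\begin{equation}\label{eq:rhosr}
\rho[f(\varphi s_r^2)]=\rho_0+f(r),\qquad\bn[f(\varphi s_r^2)]=s_r^2/\med{s_r^2}.
\end{equation}
The key point is that each $s_r$ is a lower barrier for the evolution.

\begin{lemma}\label{lem:barrier}
Let $(u,\rho,n)$ be a solution and let $s=\sqrt n$. If $s(t_0)\ge s_r$, then
\begin{equation}\label{eq:barrier}
s(t)-s_r\ge e^{-L(t-t_0)}P_{t-t_0}\big(s(t_0)-s_r\big)\ge0\qquad\text{for }t\ge t_0 .
\end{equation}
Besides the data, $L$ depends only on positive upper and lower bounds for $r$ and for $n$ on $[t_0,t]\times X$.
\end{lemma}

\begin{proof}
Here $b=Du$. Let $\psi\in H^1(X)\cap C(X)$. Formula \eqref{eq:chain} with $\Phi(n)=2\sqrt n$ gives
\[
2\frac d{dt}\med{s\psi}=\Med{-2Ds\cdot D\psi-s\,Du\cdot D\psi+2\psi|Ds|^2/s+\psi\,Du\cdot Ds}.
\]
Testing the HJ equation with $s\psi$ gives
\[
-\med{s\,Du\cdot D\psi}=\Med{\psi\,Du\cdot Ds+s\psi\big(\tfrac12|Du|^2+\rho-V-f(\varphi s^2)\big)}.
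\]
When we combine the two identities, the terms which are quadratic in the gradients form a square:
\begin{equation}\label{eq:square}
2\pd_ts=2\Delta s+\big(\rho(t)-V-f(\varphi s^2)\big)s+\tfrac12s\,|D\log n+Du|^2 .
\end{equation}
Let $z=s-s_r$ and $c=\rho_0+f(r)$. Let $L$ be a Lipschitz constant of $\sigma\mapsto\frac12(c-V-f(\varphi\sigma^2))\sigma$ on an interval containing the values of $s$ and $s_r$. Subtracting \eqref{eq:sr} from \eqref{eq:square}, we get
\[
\pd_tz\ge\Delta z-L|z|+\tfrac12(\rho(t)-c)\,s .
\]
By \eqref{eq:rhosr} and \eqref{eq:conc},
\[
c-\rho(t)\le\Med{\big(f(\varphi s_r^2)-f(\varphi s^2)\big)\bn(t)}\le C\|z_-(t)\|_\infty .
\]
Therefore $Z=e^{Lt}z$ satisfies $\pd_tZ\ge\Delta Z-C\|Z_-(t)\|_\infty$. Since $Z(t_0)\ge0$, Lemma~\ref{lem:heat}(ii) and Gronwall's lemma give $Z_-=0$. A second application of Lemma~\ref{lem:heat}(ii) gives \eqref{eq:barrier}.
\end{proof}

\begin{theorem}\label{thm:quad}
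Assume (Q) and (F). Every bounded maximal solution is global and converges exponentially to the equilibrium, in the sense of \eqref{eq:exp}. If moreover $f(\sigma)=o(\sigma^{2/d})$ as $\sigma\to\infty$, then every solution is bounded and the system self-organizes.
\end{theorem}

\begin{proof}
Define
\[
r(t)=\max\{r>0:\ s_r\le s(t)\}.
\]
This is well defined by Lemma~\ref{lem:family}, and $r(t)\le r^*$ because $\med{n(t)}=1$. By Lemma~\ref{lem:barrier}, $r(t)$ is nondecreasing. In particular,
\begin{equation}\label{eq:lower}
n(t)\ge s_{r(0)}^2\ge C^{-1}\min n_0 .
\end{equation}

Suppose that $n$ is bounded. Then it is global by Proposition~\ref{prop:wp}(i), and all the parameters below lie in the compact interval $[r(0),r^*]$. Fix $t$ and let $r=r(t)$. By \eqref{eq:barrier}, Lemma~\ref{lem:heat}(i) and conservation of mass,
\[
s(t+t_*)-s_r\ge C^{-1}\med{s(t)-s_r}\ge C^{-1}\med{n(t)-s_r^2}=C^{-1}\med{n^*-s_r^2}.
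\]
On the other hand, \eqref{eq:rhosr} and \eqref{eq:conc} give
\[
f(r^*)-f(r)\le\frac{\Med{\big(f(\varphi n^*)-f(\varphi s_r^2)\big)s_r^2}}{\med{s_r^2}}\le C\med{n^*-s_r^2}.
\]
Hence $s(t+t_*)\ge s_r+C^{-1}(r^*-r)$. Since $r\mapsto s_r$ is Lipschitz, there is $\vartheta\in(0,1)$, independent of $t$, such that $s(t+t_*)\ge s_{r+\vartheta(r^*-r)}$. In other words,
\[
r^*-r(t+t_*)\le(1-\vartheta)\big(r^*-r(t)\big).
\]
Using conservation of mass once more,
\[
\|n(t)-n^*\|_1=2\med{(n^*-n(t))_+}\le2\med{n^*-s_{r(t)}^2}\le C\big(r^*-r(t)\big)\le Ce^{-\omega't}.
\]
Proposition~\ref{prop:wp}(iii) now gives \eqref{eq:exp}.

Finally, assume the growth condition, and let $S$ be the maximum of $n$ on $[0,t]\times X$. By \eqref{eq:lower} and Proposition~\ref{prop:erg}(iii), we have $|b|\le C(1+f(CS)_+^{1/2})$ on that set. Proposition~\ref{prop:wp}(ii) then gives
\[
S\le C+Cf(CS)_+^{d/2},
\]
with $C$ independent of $t$. The last term is $o(S)$, so $S$ is bounded independently of $t$. All constants depend on $n_0$ only through bounds for $n_0$ and $1/n_0$, and hence the system self-organizes.
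\end{proof}

\section{The logarithmic cost}\label{sec:log}
We now take $f=\kappa\log$ with $\kappa>0$, and a general Hamiltonian satisfying (H1) and (H2). An additive constant in $f$ only shifts $\rho$. For positive densities we write $\Ent(n'|n)=\med{n'\log(n'/n)}$.

\begin{proposition}\label{prop:lyap}
Along every solution, $\rho$ is locally absolutely continuous and
\begin{equation}\label{eq:lyap}
\rho'(t)=\kappa\,\cI(t),\qquad\cI:=\Med{\bn\,|D\log(\bn/n)|^2}.
\end{equation}
If $(u^*,\rho^*,n^*)$ is an equilibrium, then
\begin{equation}\label{eq:sand}
\kappa\Ent(n^*|n(t))\le\rho^*-\rho(t)\le\kappa\Ent(\bn(t)|n(t)).
\end{equation}
\end{proposition}

\begin{proof}
Let $t_1<t_2$. By \eqref{eq:conc}, the increment $\rho(t_2)-\rho(t_1)$ lies between the two values taken, for $\psi=\bn(t_2)$ and $\psi=\bn(t_1)$, by
\[
\kappa\Med{\psi\,\big(\log n(t_2)-\log n(t_1)\big)}=-\kappa\int_{t_1}^{t_2}\Med{(Dn+nb)\cdot D(\psi/n)}\,dt .
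\]
The equality is \eqref{eq:chain}. By Proposition~\ref{prop:erg}(ii) and Lemma~\ref{lem:lin}(ii), the map $t\mapsto\bn(t)$ is continuous with values in $H^1(X)\cap C(X)$. Sum over a partition of a time interval and let the mesh tend to zero. With $h=\bn/n$, we obtain
\[
\rho'=-\kappa\Med{(Dn+nb)\cdot Dh}=-\kappa\Med{\bn\,(D\log n+b)\cdot D\log h}.
\]
The equation for $\bn$, tested with $\log h$, reads $\med{\bn\,(D\log\bn+b)\cdot D\log h}=0$. Adding $\kappa$ times this identity gives \eqref{eq:lyap}.

Next, apply \eqref{eq:conc} in both directions:
\[
\rho(t)-\rho^*\le\kappa\Med{n^*\log(n/n^*)},\qquad
\rho^*-\rho(t)\le\kappa\Med{\bn\log(n^*/n)}=\kappa\Ent(\bn|n)-\kappa\Ent(\bn|n^*).
\]
Since relative entropies are nonnegative, \eqref{eq:sand} follows.
\end{proof}

\begin{theorem}\label{thm:log}
Assume (H1) and (H2), and let $f=\kappa\log$ with $\kappa>0$. Then the system self-organizes. In particular, this holds on every network, for all weights and every convex Hamiltonian satisfying (H1).
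\end{theorem}

\begin{proof}
Consider a maximal solution. The constants below do not depend on time, and they depend on $n_0$ only through bounds for $n_0$ and $1/n_0$.

\medskip\noindent\textit{Step 1: the drift is bounded.}
By \eqref{eq:lyap}, and by \eqref{eq:conc} applied to $g^0$ and $g(t)$,
\[
\rho(0)\le\rho(t)\le\Med{(g(t)-g^0)\,\bn[g^0]}.
\]
The density $\bn[g^0]$ is bounded above and away from zero, and $(\log n)_+\le n$. Hence
\begin{equation}\label{eq:L1}
|\rho(t)|+\|\log n(t)\|_1\le C .
\end{equation}
On $\G$ we have $q=1$, so Proposition~\ref{prop:erg}(ii) gives $|b|\le B$. On $\T^d$, there is nothing to prove if $\pd_pH$ is bounded.

It remains to treat quadratic growth on $\T^d$. In that case convexity gives $|b|^2\le K_1(1+|Du|^2)$. Let $\beta>0$ be defined by $K_1K^2\beta^2=1$. By \eqref{eq:chain},
\[
\frac d{dt}\med{n^{-\beta}}=-\beta(\beta+1)\Med{n^{-\beta}\big(|D\log n|^2+b\cdot D\log n\big)}
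\le\frac{\beta(\beta+1)}2\Med{n^{-\beta}\big(|b|^2-|D\log n|^2\big)}.
\]
Test the HJ equation with $n^{-\beta}$, and use (H2), \eqref{eq:L1} and Young's inequality. This gives
\[
\Med{n^{-\beta}|Du|^2}\le\Med{n^{-\beta}\big(K^2\beta^2|D\log n|^2+2K\kappa\log n+C\big)}.
\]
By the choice of $\beta$, the gradient terms cancel. Thus, for some $c>0$,
\[
\frac d{dt}\med{n^{-\beta}}\le c\,\Med{n^{-\beta}(\log n+C)}\le C'-\med{n^{-\beta}}.
\]
So both $\med{n^{-\beta}}$ and $\med n$ are bounded, and therefore $\|\log n\|_q\le C$. Proposition~\ref{prop:erg}(ii) again gives $|b|\le B$.

\medskip\noindent\textit{Step 2: $n$ and $1/n$ are bounded.}
The upper bound is Proposition~\ref{prop:wp}(ii). By \eqref{eq:chain}, the function $z=\log n$ satisfies
\[
\pd_tz=\Delta z+\dv b+|Dz|^2+b\cdot Dz\ge\Delta z+\dv b-B^2/4 .
\]
Lemma~\ref{lem:heat} gives $z(t)\ge P_{t-t_0}z(t_0)-C$ for $0\le t-t_0\le1$. Take $t_0=0$ if $t\le1$. Otherwise take $t_0=t-1$ and use \eqref{eq:L1}. In both cases $z(t)\ge-C$. In particular, the solution is global.

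\medskip\noindent\textit{Step 3: convergence.}
By Lemma~\ref{lem:lin}(ii), $\bn(t)$ is bounded in $W^{1,2d}$, so $h=\bn/n$ is bounded. Since $\med{nh}=\med n=1$, the inequality $\log h\le h-1$ and Poincar\'e's inequality give
\begin{equation}\label{eq:poinc}
\Ent(\bn|n)\le\Med{n(h-1)^2}\le C\Med{|Dh|^2}\le C\,\cI .
\end{equation}
By \eqref{eq:lyap} and \eqref{eq:L1}, $\cI$ is integrable on $(0,\infty)$. Choose $t_j\to\infty$ such that $\cI(t_j)\to0$ and $\bn(t_j)$ converges uniformly to some $n^*$. By \eqref{eq:poinc}, $n(t_j)\to n^*$ in $L^2$. By Step 2, $n^*$ is positive and $g(t_j)\to f(\varphi n^*)$ in $L^q$. Proposition~\ref{prop:erg}(ii) and Lemma~\ref{lem:lin}(ii) give $n^*=\bn[f(\varphi n^*)]$. Hence $n^*$ is the equilibrium.

We can now combine \eqref{eq:sand}, \eqref{eq:poinc} and \eqref{eq:lyap}:
\[
0\le\rho^*-\rho\le C\kappa\,\cI=-C\,(\rho^*-\rho)'.
\]
Thus $\rho^*-\rho$ decays exponentially. By \eqref{eq:sand} and Pinsker's inequality, so does $\|n-n^*\|_1$. We conclude by Proposition~\ref{prop:wp}(iii).
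\end{proof}

\section{Time-periodic solutions}\label{sec:per}
Let $f$ be smooth, with $f'>0$, and not of the form $\kappa\log+c$. Then $\sigma f'(\sigma)$ is not constant, and we can fix $\sigma_1,\sigma_2>0$ such that
\[
0<k_1:=\sigma_1f'(\sigma_1)<k_2:=\sigma_2f'(\sigma_2).
\]
We work on the single edge $[0,1]$ with $\mu_\alpha=\gamma_{i\alpha}=1$, and primes denote derivatives in $x$. Let $a>0$ be a smooth function, and let $\bm>0$ be a smooth probability density. For the Hamiltonian
\begin{equation}\label{eq:Hex}
H(x,p)=\tfrac12a(x)p^2-\frac{\bm'}{\bm}\,p+f(\bm),
\end{equation}
the equilibrium is $(0,0,\bm)$. In the unknowns $z=\int_0^x(m-\bm)$ and $y=-\bm u'$, system \eqref{eq:net} becomes
\begin{equation}\label{eq:zy}
\begin{cases}
\pd_tz=\cD z-a\,(1+z'/\bm)\,y,&z(0)=z(1)=0,\\
y'+\dfrac{a\,y^2}{2\bm}+\rho\,\bm=\bm\big(f(\bm+z')-f(\bm)\big),&y(0)=y(1)=0,
\end{cases}
\end{equation}
where $\cD z=\bm\,(z'/\bm)'$. The operator $\cD$, with domain $H^2\cap H^1_0$, is self-adjoint and negative in $L^2(dx/\bm)$.

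Set $k=\bm f'(\bm)>0$. The linearization of the second line of \eqref{eq:zy} is $y'+\rho\bm=kz'$. Its solution is $y=\cT z:=kz+\cC z$, where
\[
\cC z(x)=-\int_0^xk'z+\Big(\int_0^x\bm\Big)\int_0^1k'z .
\]
The operator $\cC$ is compact on $L^2$. The linearization of \eqref{eq:zy} is therefore $\pd_tz=(\cD-a\cT)z$.

\begin{lemma}\label{lem:spec}
There exist a smooth positive probability density $\bm$, constant near $0$ and near $1$, nonnegative functions $a_0,a_1\in C_c^\infty(0,1)$, and numbers $A,\theta_0,\omega_0>0$ with the following property. For $a=1+A(a_0+\theta a_1)$ and $\theta$ near $\theta_0$, the operator $\cD-a\cT$ has an algebraically simple eigenvalue $\lambda(\theta)$ with
\[
\lambda(\theta_0)=i\omega_0,\qquad\re\frac{d\lambda}{d\theta}(\theta_0)<0 .
\]
Moreover, at $\theta=\theta_0$ none of the numbers $ij\omega_0$, $j=0,2,3,\dots$, is an eigenvalue.
\end{lemma}

\begin{proof}
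\textit{Step 1: a scalar model.} Let
\[
\tau_\theta(\lambda)=\frac{(\lambda+(1+\theta)k_2)(\lambda+\theta k_1)}{(\lambda+(1+\theta)k_1)(\lambda+\theta k_2)},
\qquad\text{so that}\qquad\tau_0(\lambda)=\frac{\lambda+k_2}{\lambda+k_1}.
\]
For $\xi>0$, the modulus $|\tau_0(i\xi)|$ is strictly decreasing. The argument of $\tau_0(i\xi)$ is negative and tends to $0$ at infinity. Fix an integer $N$ and a number $\xi_1>1$ such that
\[
N\arg\tau_0(i)<-\pi<N\arg\tau_0(i\xi_1).
\]
At $\theta=0$ we have $\pd_\lambda\tau\ne0$, and a direct computation gives
\[
-\frac{\pd_\theta\tau}{\pd_\lambda\tau}=-(k_1+k_2)-\frac{k_1k_2}\lambda .
\]
This has real part $-(k_1+k_2)$ on the imaginary axis. As $\theta\to0$, $\tau_\theta(i\xi)\to\tau_0(i\xi)$ uniformly for $\xi\ge1$. Hence, for a small $\theta_*>0$, there is $\omega\in(1,\xi_1)$ such that
\[
\tau_{\theta_*}(i\omega)^N<0,\qquad\sup_{\xi\ge3\omega/2}|\tau_{\theta_*}(i\xi)|<|\tau_{\theta_*}(i\omega)|,
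\]
and such that $\pd_\lambda\tau\ne0$ and $\re(-\pd_\theta\tau/\pd_\lambda\tau)<0$ at $(i\omega,\theta_*)$. Define $M\in(0,1)$ by $(1-M)/M=|\tau_{\theta_*}(i\omega)|^N$, and set
\[
E_0(\lambda,\theta)=M+(1-M)\,\tau_\theta(\lambda)^{-N}.
\]
Then $E_0(i\omega,\theta_*)=0$. Choose a small closed disc $U$ centered at $i\omega$, of radius less than $\omega/4$, and then a small compact interval $\Theta\subset(0,1)$ centered at $\theta_*$. The function $E=E_0$ has the following property.
\begin{itemize}
\item[(P)] For $\theta\in\Theta$, $E(\cdot,\theta)$ has exactly one zero in $U$, and this zero is simple and interior. Its real part has negative derivative on $\Theta$ and has opposite signs at the endpoints of $\Theta$. Moreover, $|E(i\xi,\theta)|$ is bounded away from zero for $\xi\ge3\omega/2$ and $\theta\in\Theta$.
\end{itemize}

\medskip\noindent\textit{Step 2: the coefficients.}
Fix a smooth positive function $\Sigma$ on $[0,1]$, equal to $\sigma_1$ near the endpoints. We require that it pass $N$ times from $\sigma_1$ to $\sigma_2$ and back, and that these $2N$ transitions be separated by intervals on which it is constant. Fix nonnegative $\alpha_0,\alpha_1\in C_c^\infty(0,1)$ as follows. The function $\alpha_0$ equals $1$ on the transitions from $\sigma_1$ to $\sigma_2$ and $0$ on the other transitions. The function $\alpha_1$ equals $1$ on all of them.

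For small $\delta>0$, let $\bm,a_0,a_1$ be the rescaled copies of $\Sigma,\alpha_0,\alpha_1$ on $I=[\frac12,\frac12+\delta]$. Set $a_0=a_1=0$ outside $I$. Extend $\bm$ to a smooth positive probability density, constant near $0$ and near $1$, whose masses to the left and to the right of $I$ are in the ratio $M:(1-M)$. For $\lambda\notin(-\infty,0]$ and $\chi=a_0+\theta a_1$, define
\[
\Psi(x)=\exp\Big(-\int_0^x\frac{\chi k'}{\lambda+\chi k}\Big),\qquad E_\delta(\lambda,\theta)=\int_0^1\bm\,\Psi\,dx .
\]
The integrand in the exponent vanishes outside the transitions, and $\chi$ is constant on each transition. Each round trip therefore multiplies $\Psi$ by $\tau_\theta(\lambda)^{-1}$. Thus $\Psi=1$ to the left of $I$ and $\Psi=\tau_\theta^{-N}$ to its right. On $I$, $\Psi$ is the rescaled copy of a function independent of $\delta$. It follows that
\[
E_\delta=E_0+\delta E_1,
\]
where $E_1$ is independent of $\delta$, holomorphic in $\lambda$, smooth in $\theta$, and bounded for $\im\lambda\ge\omega/2$ and $\theta\in\Theta$. We fix $\delta$ so small that $E_\delta$ satisfies (P).

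\medskip\noindent\textit{Step 3: the limit operator.}
Consider the bounded operator $L_\infty=-\chi\cT$ on $L^2$, and let $\lambda\notin(-\infty,0]$. The function $\eta=\cC z$ is characterized by $\eta'=-k'z+c\,\bm$ and $\eta(0)=\eta(1)=0$, for some constant $c$. Hence the equation $(\lambda-L_\infty)z=h$ is equivalent to
\[
z=\frac{h-\chi\eta}{\lambda+\chi k},\qquad(\Psi\eta)'=\Psi\Big(c\,\bm-\frac{k'h}{\lambda+\chi k}\Big),\qquad\eta(0)=\eta(1)=0 .
\]
The boundary conditions amount to $c\,E_\delta=\int_0^1\Psi k'h/(\lambda+\chi k)$. So the resolvent exists where $E_\delta\ne0$. It is the sum of a holomorphic operator and of $1/E_\delta$ times a holomorphic operator of rank at most one.

At a zero of $E_\delta$, the choice $h=0$, $c=1$ gives an eigenfunction. Indeed $z\neq0$, since otherwise $\eta'=\bm$, which contradicts the boundary conditions. Therefore the spectrum of $L_\infty$ outside $(-\infty,0]$ is the zero set of $E_\delta$, and simple zeros are algebraically simple eigenvalues.

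\medskip\noindent\textit{Step 4: large $A$.}
Write $L_A:=A^{-1}(\cD-a\cT)=B_A-K_A$, where
\[
B_A=A^{-1}\cD-(\chi+A^{-1})k,\qquad K_A=(\chi+A^{-1})\,\cC .
\]
The operators $B_A$ are self-adjoint and nonpositive in $L^2(dx/\bm)$. As $A\to\infty$, they converge on the dense domain of $\cD$ to the bounded operator $B_\infty=-\chi k$. Hence $R_A=(\lambda-B_A)^{-1}$ and its adjoint converge strongly, locally uniformly in $\lambda\notin(-\infty,0]$ and $\theta\in\Theta$. The operators $K_A$ converge in norm to a compact operator. Consequently, $R_AK_A$ and $K_AR_A$ converge in norm.

Since $\lambda-L_A=(\lambda-B_A)(I+R_AK_A)$, every compact set of pairs $(\lambda,\theta)$ on which $E_\delta\neq0$ contains no spectrum of $L_A$ when $A$ is large. On such a set,
\[
(\lambda-L_A)^{-1}-R_A=-(I+R_AK_A)^{-1}R_AK_AR_A
\]
converges in norm. As $R_A$ is holomorphic on $U$, the Riesz projections $\Pi_A(\theta)$ of $L_A$ associated with $\pd U$ converge in norm, uniformly on $\Theta$.

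For large $A$, the operator $L_A$ therefore has exactly one eigenvalue $\lambda_A(\theta)$ in $U$. It is algebraically simple, and it converges uniformly on $\Theta$ to the zero of $E_\delta$. Its derivative $-\operatorname{tr}(\Pi_Aa_1\cT)$ converges uniformly as well. By (P), there is $\theta_0$ in the interior of $\Theta$ at which $\re\lambda_A$ vanishes and has negative derivative. Also $\im\lambda_A(\theta_0)>3\omega/4$.

Every eigenvalue of $L_A$ satisfies $|\im\lambda|\le\|(\chi+A^{-1})\cT\|\le C$, because $\cD$ is self-adjoint. By (P), applied on the compact segment $\{i\xi:3\omega/2\le\xi\le C\}$, none of the numbers $j\lambda_A(\theta_0)$ with $j\ge2$ is an eigenvalue for large $A$.

Finally, $0$ is not an eigenvalue. Suppose that $\cD z=ay$ with $y=\cT z$. Multiplying by $y/\bm$ and integrating by parts gives
\[
\int_0^1\frac{a|y|^2}{\bm}=-\int_0^1\frac{k|z'|^2}{\bm},
\]
so $z=0$. The lemma follows with $\lambda=A\lambda_A$.
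\end{proof}

We use the following form of the Hopf bifurcation theorem \cite[Theorem 1.11]{cr}. Consider $\dot z=G(\theta,z)$ in a real Banach space $Z$, with $G(\theta,0)=0$. Suppose that $L=\pd_zG(\theta_0,0)$ generates an analytic semigroup and has compact resolvent. Suppose also that $G-L$ is $C^2$ from a neighborhood of $(\theta_0,0)$ in $\R\times Z_\gamma$ to $Z$, where $Z_\gamma$ is a fractional power space of $L$ with $\gamma<1$. If the spectral conditions stated in Lemma~\ref{lem:spec} hold for $\pd_zG(\theta,0)$, then there are arbitrarily small nonzero periodic solutions, for values of $\theta$ arbitrarily close to $\theta_0$.

\begin{theorem}\label{thm:hopf}
Let $f\in C^\infty(0,\infty)$ satisfy $f'>0$, and suppose that $f$ is not of the form $\kappa\log+c$. Let $X$ be the single edge $[0,1]$, or $\T^d$ with any $d\ge1$. Then there are smooth functions $a>0$ and $V$ such that the system with
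\[
H(x,p)=\tfrac12a(x)|p|^2-V(x)
\]
has a nonconstant time-periodic solution.
\end{theorem}

\begin{proof}
Take the coefficients of Lemma~\ref{lem:spec}. By the implicit function theorem, the second line of \eqref{eq:zy} defines $(y,\rho)\in C^1\times\R$ as a smooth function of $(\theta,z)$, for $z$ small in $C^1$. Let $Z=L^2(0,1)$ and $\frac34<\gamma<1$, so that $Z_\gamma\subset C^1([0,1])$. The operator $\cD-a\cT$ is a bounded perturbation of $\cD$, and thus the bifurcation theorem applies to the first line of \eqref{eq:zy}.

We obtain a small nonzero periodic solution $z$. Then $m=\bm+z'$ is a positive periodic solution for the Hamiltonian \eqref{eq:Hex}. It is not constant in time, because the equilibrium is unique.

To remove the linear term in \eqref{eq:Hex}, let $\beta=\bm'/\bm$ and replace $u'$ by $u'-\beta/a$. The drift is unchanged. So is the boundary condition, since $\beta$ vanishes near the endpoints. The Hamiltonian becomes
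\[
\tfrac12ap^2-V,\qquad V=(\beta/a)'+\frac{\beta^2}{2a}-f(\bm).
\]

The functions $a$ and $V$ are constant near the endpoints, so their even $2$-periodic extensions are smooth. Extend $u$ and $m$ in the same way. Then $\frac14u(4t,2x_1)$, $\rho(4t)$ and $m(4t,2x_1)$ solve the system on $\T^d$ with the Hamiltonian $2a(2x_1)|p|^2-V(2x_1)$.
\end{proof}

Theorems~\ref{thm:log} and \ref{thm:hopf} give the following characterization.

\begin{corollary}\label{cor:iff}
Let $f\in C^\infty(0,\infty)$ with $f'>0$, and let $d\ge1$. The following are equivalent:
\begin{itemize}
\item[(a)] the system self-organizes on every network, for every $H$ satisfying (H1);
\item[(b)] the system self-organizes on $\T^d$, for every $H$ satisfying (H1) and (H2);
\item[(c)] $f=\kappa\log+c$ for some $\kappa>0$ and $c\in\R$.
\end{itemize}
\end{corollary}

Our last result concerns regularizing costs, which are the ones considered in \cite{mou,cm}.

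\begin{theorem}\label{thm:wave}
Let $H=\frac12p^2$ on the circle $\T$. There is $J\in C^\infty(\T)$ such that $\med{(J*\zeta)\zeta}>0$ for every nonzero $\zeta\in L^2(\T)$ with zero mean, and such that \eqref{eq:torus} with $F[m]=J*m$ has a solution of the form
\[
\big(u(x-ct),\ \rho,\ m(x-ct)\big),\qquad c>0,\quad m\text{ nonconstant}.
\]
\end{theorem}

\begin{proof}
For $g\in C(\T)$, let $m_g=\cN[u[g]'+c]$. The functions $u[g](x-ct)$ and $m_g(x-ct)$ solve \eqref{eq:torus} provided that $J*m_g=g$.

First take $g_0=A\cos2\pi x$ with $A>36\pi^2$, and let $(u,\rho)=(u[g_0],\rho[g_0])$. By uniqueness, $u$ is even. Integrating the equation gives $\med{(u')^2}=-2\rho\le2A$. Set
\[
m_2=u''+(u')^2-\med{(u')^2},\qquad\tilde m=1-\frac{u'}c+\frac{m_2}{c^2}.
\]
As $c\to\infty$, we have $\tilde m'+(u'+c)\tilde m=\text{const}+O(c^{-2})$, whereas $m_{g_0}'+(u'+c)m_{g_0}$ is constant. Multiply the difference of these two equations by $m_{g_0}-\tilde m$, which has zero mean, and integrate. This gives $\|m_{g_0}-\tilde m\|_2=O(c^{-3})$.

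By parity, $\med{g_0u'}=0$. Since $(u')^2=2(g_0-\rho+u'')$,
\[
\med{g_0m_2}=2\med{g_0^2}-3\med{g_0'u'}\ge A^2-6\pi A^{3/2}>0 .
\]
We can therefore fix $c$ so large that $\med{g_0m_{g_0}}>0$. In terms of Fourier coefficients, this says that $\re\widehat{m_{g_0}}(1)>0$.

Let $J_0$ have Fourier coefficients $e^{-j^2}$ for $|j|\ge2$ and $0$ for $|j|\le1$, and let $\eta>0$. The map $g\mapsto g_0+\eta J_0*m_g$ is continuous and compact from the ball $\{\|g-g_0\|_\infty\le\eta\|J_0\|_\infty\}$ of $C(\T)$ into itself. By Schauder's theorem it has a fixed point $g$. For small $\eta$, we still have $\re\widehat{m_g}(1)>0$. Define
\[
\widehat J(0)=0,\qquad\widehat J(\pm1)=\frac A{2\,\widehat{m_g}(\pm1)},\qquad\widehat J(j)=\eta e^{-j^2}\quad\text{for }|j|\ge2 .
\]
Then $J$ is real and smooth, $J*m_g=g$, and $\re\widehat J(j)>0$ for all $j\ne0$. The last property is the required strict monotonicity. The density $m_g$ is not constant, since $\widehat{m_g}(1)\neq0$.
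\end{proof}

\begin{remark}
Two questions are not settled here. First, when $f$ violates the growth condition of Theorem~\ref{thm:quad}, we prove convergence only for bounded solutions, and we do not exclude blow-up. Second, the kernel in Theorem~\ref{thm:wave} is not claimed to be even. That example therefore leaves open the case of the quadratic Hamiltonian with a nonlocal cost which is both monotone and potential.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
If $w\in\cW$ and $-\Delta w+b\cdot Dw$ has a sign, then $w$ is constant. On $\T^d$ this is the strong maximum principle \cite[Theorem 9.6]{gt}. On $\G$ it follows from the one-dimensional maximum principle on the edges, together with Hopf's lemma and the Kirchhoff condition at the vertices; compare \cite{adlt1}. The operator in (i) is therefore injective. It is a compact perturbation of the isomorphism obtained for $b=0$, so it is invertible.

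For uniformity in $b$, we argue by compactness as in \cite{cm}. Suppose that $\|w_j\|_\cW+|\sigma_j|=1$, $\|b_j\|_\infty\le B$ and $g_j\to0$ in $L^q$. Along a subsequence, $b_j$ converges weakly-$*$ and $(w_j,\sigma_j)$ converges in $W^{1,q}\times\R$. The limit solves a homogeneous equation, so it is zero. Then $\Delta w_j\to0$ in $L^q$, a contradiction.

For (ii), consider $z\mapsto\dv(Dz+zb)$ on the functions of $W^{1,2d}$ with zero mean. It is a compact perturbation of $\Delta$, and it is injective by duality with (i). This gives the existence and uniqueness of $\cN$ and its continuity in $b$. The uniform bound follows by the same compactness argument. Testing the equation in (i) with $\cN$ gives $\sigma=\med{g\cN}$.

By the maximum principle, $\sigma\ge0$ whenever $g\ge0$, and so $\cN\ge0$. On $\T^d$, Harnack's inequality gives $\cN>0$. On $\G$, the flux $\sqrt{\mu_\alpha}\,\varphi(D\cN+\cN b)$ is constant on each edge and balanced at each vertex. If $\cN$ vanished at a point, nonnegativity would force the flux to vanish on the edges through that point. By Gronwall's lemma, $\cN$ would vanish on those edges, and hence on all of $\G$, which is impossible.
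\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
The semigroup is Markovian because $\med{|Dv|^2}$ is a Dirichlet form. On $\T^d$, strong continuity and the two estimates follow from the Gaussian kernel.

On $\G$, the space $H^1$ is densely embedded in $C(\G)$, which gives strong continuity. The spectral theorem and the inequality $\|v\|_\infty^2\le C\|v\|_2\|v\|_{H^1}$ give
\[
\|P_tv\|_\infty\le Ct^{-1/4}\|v\|_2,\qquad\|P_t\dv w\|_2\le Ct^{-1/2}\|w\|_2 .
\]
Both estimates in (i) follow by duality and composition.

In either geometry, the spectral gap gives $\|P_tv-\med v\|_\infty\le Ce^{-ct}\|v\|_1$ for $t\ge1$. This yields $t_*$. For (ii), test the inequality with $P_{t-s}\psi$, where $\psi\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:erg}]
We first prove the estimates for arbitrary solutions $(u,\rho)$ and $(u',\rho')$ with data $g$ and $g'$. Their difference solves the linear equation of Lemma~\ref{lem:lin}, with right-hand side $g'-g$ and drift
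\[
\int_0^1\pd_p\cH\big(x,Du+s\,D(u'-u)\big)\,ds .
\]
This gives uniqueness and the bound $|\rho'-\rho|\le\|g'-g\|_\infty$. It also shows that the second claim of (ii) follows from the first, and it proves (ii) when $\pd_pH$ is bounded.

By convexity, $Q:=\cH(x,Du')-\cH(x,Du)-b[g]\cdot D(u'-u)$ is nonnegative. Moreover,
\begin{equation}\label{eq:Q}
-\Delta(u'-u)+b[g]\cdot D(u'-u)+\rho'-\rho=g'-g-Q .
\end{equation}
Hence $\rho'-\rho+\med{Q\,\bn[g]}=\med{(g'-g)\,\bn[g]}$, which implies \eqref{eq:conc}. Now take $g=g^0$, and suppose that $\|g'\|_q\le R$ and $\rho'\ge-R$. The last identity gives $|\rho'|+\|Q\|_1\le C_R$. On $\G$, where $q=1$, Lemma~\ref{lem:lin}(i) applied to \eqref{eq:Q} completes the proof of (ii).

On $\T^d$ with quadratic growth, suppose that (ii) or (iii) fails. Then there are solutions with $\Lambda_j:=\|Du_j\|_\infty=|Du_j(x_j)|\to\infty$ such that $\Lambda_j^{-2}(g_j-\rho_j)(x_j+\cdot/\Lambda_j)\to0$ in $L^q_{loc}(\R^d)$. The functions
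\[
v_j=u_j(x_j+\cdot/\Lambda_j)-u_j(x_j)
\]
have gradients bounded by $1$, and they are bounded in $W^{2,q}_{loc}$. A subsequence converges in $C^1_{loc}$ to a function $v$ satisfying
\[
|Dv(0)|=1,\qquad K^{-1}|Dv|^2\le\Delta v\le K|Dv|^2\quad\text{in }\R^d .
\]
Thus $e^{-v/K}$ is superharmonic and $e^{-Kv}$ is subharmonic. The local maximum principle \cite[Theorem 9.20]{gt}, with exponent $K^{-2}$, and the mean value inequality give
\[
\sup_{B_r(x)}e^{-Kv}\le C\Big(\frac1{|B_{2r}|}\int_{B_{2r}(x)}e^{-v/K}\Big)^{K^2}\le Ce^{-Kv(x)}
\]
for all $x$ and $r$. So $v$ is bounded. The function $w=v-\inf v$ is subharmonic, and it is comparable to the superharmonic function $1-e^{-Kw}$. The two mean value inequalities then give $w(y)\le Cw(x)$ for all $x,y$. Since $\inf w=0$, we get $w\equiv0$, which contradicts $|Dv(0)|=1$.

To prove (iii) on $\G$, use the coordinate $y=x/\sqrt{\mu_\alpha}\in[0,l]$ on each edge. The function $v=-Du/2$ satisfies $dv/dy+v^2\le\Lambda^2$, with $\Lambda=C(1+\|g\|_\infty^{1/2})$. By comparison,
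\[
-\Lambda-\frac1{l-y}\le v(y)\le\Lambda+\frac1y .
\]
So the outward values of $v$ at a vertex are bounded above by $C\Lambda$. By the Kirchhoff condition, they are also bounded below by $-C\Lambda$. Since $v$ decreases wherever $|v|>\Lambda$, we get $|v|\le C\Lambda$ on every edge.

Existence follows by continuation along $g^0+s(g-g^0)$, $s\in[0,1]$. The set of $s$ for which a solution exists contains $0$. It is open by the implicit function theorem and Lemma~\ref{lem:lin}(i), and it is closed by the estimates (i) and (ii).
\end{proof}

\end{document}
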